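\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}

\title{Generic Structural Stability of Riemann Solutions\\ without Strict Hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

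\begin{document}
\maketitle

\begin{abstract}
Tan and Bertozzi proved that Riemann solutions of $n\times n$ conservation laws are structurally stable for almost all data, assuming strict hyperbolicity, genuine nonlinearity, and regularity of the Hugoniot loci. We remove all three hypotheses for generic systems with a strictly convex entropy. For a residual and prevalent set of such fluxes and almost every pair of states, every Riemann solution made of finitely many Lax shocks and rarefaction fans persists under perturbations of the data and $C^2$ perturbations of the flux that keep the entropy. The waves may be strong, may be composite, and may run through states where characteristic speeds coincide. The main tool is a weighted energy estimate that bounds the dimension of the family of fans leaving an eigenvalue of any multiplicity. A version for a fixed flux contains the earlier theorem. An explicit $2\times2$ example shows that without an entropy the conclusion fails on an open set of fluxes and data.
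\end{abstract}

\noindent\textbf{Keywords.} Riemann problem, structural stability, non-strict hyperbolicity, umbilic points, convex entropy, transversality, prevalence.

\noindent\textbf{AMS subject classifications.} 35L65, 35L67, 35L80, 37C20.

\section{Introduction}

A Riemann solution is structurally stable if its sequence of waves survives small changes of the data and of the flux. For $n$ weak waves of a strictly hyperbolic, genuinely nonlinear system this follows from Lax's construction \cite{Lax}. In general it can fail, and one asks whether failure is exceptional. We study this question for
\begin{equation}\label{eq:system}
u_t+F(u)_x=0,\qquad u(x,0)=\begin{cases}u_l,&x<0,\\ u_r,&x>0,\end{cases}
\end{equation}
where $U\subset\R^n$ is open, $n\ge2$, and $F\in C^2(U;\R^n)$.

Tan and Bertozzi \cite[Theorem 4.5]{TB} showed that for almost every $(u_l,u_r)$, each solution with exactly $n$ Lax shocks or rarefactions is structurally stable. They assume that $F$ is strictly hyperbolic and genuinely nonlinear on $U$ and that zero is a regular value of every Rankine--Hugoniot map. They leave open the extension to composite waves and to coinciding speeds. We treat both, under the following assumption.

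\begin{assumption}[Convex entropy]\label{ass:entropy}
The set $U$ is convex, $\eta\in C^\infty(U)$ has positive definite Hessian, and $\nabla\eta^TDF=\nabla Q^T$ for some function $Q$.
\end{assumption}

The characteristic speeds are then real, but they may coincide. Coincidences cannot be avoided by a generic choice: there are open sets of fluxes and data with a solution that passes through a double eigenvalue (Section~\ref{ssec:cubic}). We show that, generically, such solutions are structurally stable as well.

\subsection{Prior work and motivation}

The closest results are \cite{TB} and its $2\times2$ predecessor \cite{TB2}. Earlier, Schecter, Marchesin, and Plohr \cite{SMP} obtained structural stability for two conservation laws from a count of degrees of freedom and from nondegeneracy conditions imposed on the given solution. From these papers we take the formulation of a Riemann solution as a zero of a system of wave relations, and from \cite{TB2,TB} the use of Sard's theorem in the data. For weak waves of strictly hyperbolic systems, Glass and LeFloch \cite{GL} showed that a generic flux gives finitely many waves. Plohr, Schecter, and Marchesin \cite{PSM} give a condition under which a bounded self-similar solution of a strictly hyperbolic system has this form.

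Coinciding speeds have mostly been studied locally or in models. Schaeffer and Shearer \cite{SS} classified umbilic points of $2\times2$ systems, where the rarefaction curves form the patterns that Darboux found for lines of curvature. Isaacson, Marchesin, and Plohr \cite{IMP} studied transitional rarefactions, in which a fan of a faster family is followed by one of a slower family. Palmeira \cite{Pal} and Mailybaev and Marchesin \cite{MM} analyzed rarefaction curves at the boundary of an elliptic region, and Alvarez, Goedert, and Marchesin \cite{AGM} continued wave curves across a coincidence hypersurface. We know of no earlier genericity theorem for $n\times n$ Riemann solutions whose fans meet the coincidence set.

\subsection{New contributions}

The argument of \cite{TB} uses that a state and one parameter determine the next state. This fails at a multiple eigenvalue, where a whole funnel of fans may leave one state. A solution may also return to a slower family there and so acquire more than $n$ waves. Both effects add free parameters, and together they could produce a continuum of solutions.

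Our main observation is that an entropy couples the two effects. The fans near a given $k$-fan that leave the same state depend on at most as many parameters as there are \emph{slower} speeds merging with $\lambda_k$ there (Lemma~\ref{lem:funnel}). This holds for every multiplicity and needs no nondegeneracy. The proof is an energy estimate in the spirit of Friedrichs \cite{Fr}, with a fractional weight.

A symmetric matrix with an $m$-dimensional kernel satisfies $m(m+1)/2$ conditions \cite{vNW}. Together with the funnel bound, this gives a count in which no wave pattern has more than $2n$ parameters (Proposition~\ref{prop:count}). Degenerate solutions need not form manifolds, so we justify the count with tangent cones.

\subsection{Main results}

We single out a class of \emph{regular} solutions (Definition~\ref{def:regular}) and prove the following.
\begin{enumerate}[(i),leftmargin=*]
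\item \textbf{Structural stability} (Theorem~\ref{thm:stability}). A regular solution that satisfies a transversality condition is structurally stable.
\item \textbf{Generic structural stability} (Theorems~\ref{thm:genericity} and~\ref{thm:main}). For a residual and prevalent set of fluxes with entropy $\eta$, and almost all data, every Riemann solution is regular and structurally stable.
\item \textbf{A fixed flux} (Theorem~\ref{thm:fixed}). Regular solutions with at most one coincidence and a rank condition at their shocks are stable for almost all data, with no genericity of the flux. This contains \cite[Theorem 4.5]{TB}.
\item \textbf{Failure without an entropy} (Theorem~\ref{thm:counter}). For a $C^3$-open set of $2\times2$ fluxes and an open set of data there is a two-parameter family of Lipschitz Riemann solutions.
\end{enumerate}

\subsection{Outline}

Section~\ref{sec:fans} contains the local theory of fans and Section~\ref{sec:trans} the dimension count. The main theorems are stated and proved in Section~\ref{sec:main}. Section~\ref{sec:appl} gives the examples, and Section~\ref{sec:concl} says what remains open. Two auxiliary proofs are in the appendix.

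\section{Geometric Theory for Rarefaction Fans}\label{sec:fans}

\subsection{Riemann solutions}

At a state where $DF(u)$ has real eigenvalues $\lambda_1(u)\le\dots\le\lambda_n(u)$, put
\[
\iota(u,\xi)=\#\{j:\lambda_j(u)<\xi\},\qquad m(u,\xi)=\#\{j:\lambda_j(u)=\xi\}.
\]
The point $(u,\xi)$ is \emph{resonant} if $m\ge2$, and is a \emph{double point} if $m=2$.

\begin{definition}[Fans and Riemann solutions]\label{def:solution}
A \emph{fan} is a continuous map $u:[a,b]\to U$, $a<b$, whose graph has a $C^1$ parameterization $(u(\tau),\xi(\tau))$, with $\xi$ increasing, such that
\[
\dot u\ne0,\qquad (DF(u)-\xi I)\dot u=0,\qquad \dot\xi>0\ \text{ at resonant points}.
\]
A \emph{Riemann solution} is a function $u(\xi)$ of $\xi=x/t$, with real characteristic speeds at all its states, of the following form. There are finitely many \emph{breakpoints} $\xi_1<\dots<\xi_N$. The function equals $u_l$ before the first and $u_r$ after the last, and between consecutive ones it is constant or a fan. Each jump from $u_-$ to $u_+\neq u_-$, at speed $s$, is called a \emph{shock} and satisfies
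\begin{equation}\label{eq:lax}
F(u_+)-F(u_-)=s(u_+-u_-),\qquad \lambda_k(u_+)\le s\le\lambda_k(u_-)\ \text{ for some }k.
\end{equation}
\end{definition}

There is no restriction on the number, order, or strength of the waves. Shocks may be sonic, overcompressive, or contact discontinuities. A fan may contain inflection points, where $\dot\xi=0$, and it may contain infinitely many resonant points or consist of them. The speeds of the resonant points on fans are the \emph{resonant speeds} of the solution.

Away from resonant points a fan follows an integral curve of the eigenvector $r_k$ of a simple eigenvalue, with $\xi=\lambda_k(u)$, and $k$ is its \emph{family}. Two fans that meet continuously at a nonresonant point form one fan.

If there are finitely many resonant speeds, the \emph{canonical} breakpoints are the shock speeds, the edges between a fan and a constant sector, and the resonant speeds. The points $(u(\xi_j\pm),\xi_j)$ are the \emph{nodes}; a shock has two and a continuous breakpoint has one. The \emph{pattern} records which breakpoints are shocks, which intervals are fans, the families of the fans, and $(\iota,m)$ at each node. Two solutions with the same pattern are close if their nodes are close and their fans are close in $C^1([0,1];\R^{n+1})$, when parameterized proportionally to the arclength of $u$.

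\subsection{Entropy variables}

Under Assumption~\ref{ass:entropy} we use Godunov's variables \cite{God}. The map $v=\nabla\eta(u)$ is a diffeomorphism of $U$ onto an open set $V$. The functions $\varphi=v\cdot u-\eta$ and $\psi=v\cdot F-Q$ satisfy
\[
u=\nabla\varphi(v),\qquad F=\nabla\psi(v).
\]
Conversely, every \emph{potential} $\psi$ on $V$ defines a flux with entropy $\eta$. We fix $\eta$ and vary $\psi$. Up to constants, $C^3$ perturbations of $\psi$ are the $C^2$ perturbations of $F$ that keep the entropy. Put
\[
L(v,\xi)=\psi(v)-\xi\varphi(v),\qquad P=D^2\varphi>0,\qquad M=D^2L=(DF-\xi I)P,
\]
where derivatives of $L$ are taken in $v$. The symmetric matrix $M$ has $\iota$ negative eigenvalues and a kernel of dimension $m$. Fans solve $M\dot v=0$. Across a shock $\nabla L$ is continuous, and the \emph{entropy production} is the jump of $Q-s\eta=v\cdot\nabla L-L$.

We often use the following fact. Let $M_j\to M$ be symmetric matrices with $(M_j-M)/h_j\to\dot M$. If $f_j\in\ker M_j$ and $f_j\to f$, then
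\begin{equation}\label{eq:kernel}
\dot M[f,f']=0\qquad\text{for all }f'\in\ker M,
\end{equation}
because $f'\cdot(M_j-M)f_j=0$. If $\dim\ker M_j=\dim\ker M$, then $\dot M$ vanishes as a form on $\ker M$.

Along a fan, \eqref{eq:kernel} gives
\begin{equation}\label{eq:tangent}
D^3L[\dot v,\dot v,f]=\dot\xi\,P[\dot v,f]\qquad\text{for all }f\in\ker M.
\end{equation}
The same difference quotient, with $f=\dot v$, shows that $\xi$ is automatically $C^1$ whenever $v$ is $C^1$, $\dot v\neq0$, $\xi$ is continuous, and $M\dot v=0$. Also, if a solution is $C^1$ in $\xi$ on a closed interval, \eqref{eq:tangent} bounds $|v'|$ from below wherever $v'\neq0$, so the solution is constant or a fan there. Thus Definition~\ref{def:solution} covers every piecewise $C^1$ self-similar solution satisfying \eqref{eq:lax}.

\subsection{Fans at a resonant point}

We state the results for the initial end of a fan. The reflection $(\xi,\psi)\mapsto(-\xi,-\psi)$ gives them for the final end. For a fan of family $k$ on $[a,b]$ define
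\begin{equation}\label{eq:q}
q^-=k-1-\iota(v(a),a),\qquad q^+=\iota(v(b),b)+m(v(b),b)-k.
\end{equation}
These count the slower speeds that merge with $\lambda_k$ at the initial end and the faster ones that merge with it at the final end.

\begin{lemma}[Funnel bound]\label{lem:funnel}
Let $\psi$ be smooth and let a fan $v$ start at a resonant point $(v(a),a)$. There is $\delta>0$ with the following property. Suppose $0<\ell\le\delta$ and the fan is nonresonant at the speed $a+\ell$, with family $k$ there. Then there are a linear map $\Pi$ of rank $k-1-\iota(v(a),a)$ and a constant $C$ such that
\begin{equation}\label{eq:funnel}
|d(\ell)|\le C\bigl(|\Pi d(\ell)|+h\bigr)
\end{equation}
for every sufficiently close fan $\tilde v$, of a sufficiently close potential $\tilde\psi$. Here $\tilde a$ is the initial speed of $\tilde v$, and
\[
d(t)=\tilde v(\tilde a+t)-v(a+t),\qquad
h=|d(0)|+|\tilde a-a|+\sup_{0\le t\le\ell}\bigl|D^2(\tilde\psi-\psi)(\tilde v(\tilde a+t))\bigr|.
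\]
\end{lemma}

\begin{proof}
For small $\delta$ both fans are $C^1$ functions of $t\in[0,\ell]$. Write $M(t)=M(v(a+t),a+t)$. Subtracting the equations of the two fans gives
\begin{equation}\label{eq:difference}
M\dot d+Bd=O(h),\qquad B(t)=\int_0^1D^3L(v+\sigma d,a+t)[\tilde v',\cdot,\cdot]\,d\sigma .
\end{equation}
Let $B_0=D^3L[v'(a),\cdot,\cdot]$ and $P_0=P$, both evaluated at the initial point. For small $\delta$ and close fans, $B$ is uniformly close to $B_0$, while $\dot M$ and $(M(t)-M(0))/t$ are uniformly close to $B_0-P_0$. Fix $\alpha\in(0,1)$ so close to $1$ that
\[
(1+\alpha)P_0+(1-\alpha)B_0>0,\qquad\text{and put}\qquad I=\int_0^\ell t^\alpha|d|^2\,dt .
\]
Until the last paragraph the constants do not depend on $\ell$.

By \eqref{eq:difference}, the derivative of $Md$ is $O(|d|+h)$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{eq:Md}
|M(t)d(t)|^2\le C(h^2+t^{1-\alpha}I).
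\end{equation}
Since $M(0)$ is symmetric,
\begin{equation}\label{eq:M0}
|M(0)[d,d]|\le C|M(0)d|^2\le C\bigl(h^2+t^{1-\alpha}I+t^2|d|^2\bigr).
\end{equation}
Using the symmetry of $M$ and \eqref{eq:difference} again,
\[
\frac{d}{dt}\bigl(t^\alpha M[d,d]\bigr)
=\alpha t^{\alpha-1}M(0)[d,d]
+t^\alpha\Bigl(\alpha\frac{M-M(0)}t+\dot M-2B\Bigr)[d,d]+O(t^\alpha h|d|).
\]
The matrix in parentheses is close to $-(1+\alpha)P_0-(1-\alpha)B_0$, which is negative definite. Integrating and using \eqref{eq:M0}, we get, for some $c_0>0$,
\begin{equation}\label{eq:energy}
c_0I\le-\ell^\alpha M(\ell)[d(\ell),d(\ell)]+C\ell I+Ch^2 .
\end{equation}

Let $(\iota,m)$ be taken at the initial point. The matrix $M(\ell)$ has $m$ small eigenvalues. The others are bounded away from zero, and $\iota$ of them are negative. In all, $k-1$ eigenvalues are negative. Let $\Pi$ be the spectral projection for the $k-1-\iota$ small negative ones. Then
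\[
-M(\ell)[d(\ell),d(\ell)]\le C|\Pi d(\ell)|^2+C|M(\ell)d(\ell)|^2 .
\]
With \eqref{eq:Md} and \eqref{eq:energy} this gives $c_0I\le C\ell I+C(|\Pi d(\ell)|^2+h^2)$. For small $\delta$ we absorb $C\ell I$, and \eqref{eq:Md} yields $|M(\ell)d(\ell)|\le C(|\Pi d(\ell)|+h)$.

It remains to bound the component of $d(\ell)$ along $\ker M(\ell)=\R v'(a+\ell)$. On both fans the speed is the $k$th eigenvalue, so $\nabla\lambda_k\cdot d(\ell)=O(h+|d(\ell)|^2)$. Since $\nabla\lambda_k\cdot v'=1$, \eqref{eq:funnel} follows.
\end{proof}

At a double point one can say more. Let $e$ be the one-sided derivative $v'$ of the fan there, and choose $0\ne f\in\ker M$ with $P[e,f]=0$. By \eqref{eq:tangent},
\begin{equation}\label{eq:rho}
D^3L[e,e,e]=P[e,e],\qquad D^3L[e,e,f]=0,\qquad D^3L[e,f,f]=\rho\,P[f,f],
\end{equation}
where the last equation defines the \emph{crossing rate} $\rho$. It is unchanged by the reflection. In the basis $e,f$ of the kernel, the derivative of $M$ along the fan is $\diag(0,(\rho-1)P[f,f])$. So for $\rho\ne1$ the resonant point is isolated on that side. The number $q^\pm$ at that end is then $1$ if $\rho<1$ and $0$ if $\rho>1$.

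Use linear coordinates $v=(x,y,z)$ along $e$, $f$, and the $P$-orthogonal complement of $\ker M$. For small fixed $\ell$, the \emph{tail} of a fan starting at $v_*=(x_*,y_*,z_*)$ is its initial piece up to $x=x_*+\ell$.

\begin{lemma}[Tails at a double point]\label{lem:double}
Let $\psi\in C^3$ and let a fan start at a double point with crossing rate $\rho$. The following hold for all small $\ell$.
\begin{enumerate}[(a),leftmargin=*]
\item Suppose $\rho>\frac12$ and $\rho\ne1$. For $\tilde\psi$ near $\psi$ in $C^3$, the nearby double points are the zeros of three $C^1$ functions of $(v,\xi,\tilde\psi)$, whose differential is $\dot M|_{\ker M}$ and is invertible in $(x,y,\xi)$. The nearby tails that start at a double point are parameterized homeomorphically by $(z_*,\gamma,\tilde\psi)$, with $\gamma\in\R^{q^-}$. They have no other resonant point, and their final state $T(z_*,\gamma,\tilde\psi)$ is $C^1$. If $q^-=1$, then $\ell\gamma$ is the increment of $y$ along the tail.
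\item Suppose $\rho<\frac12$ and $\psi$ is smooth. If a nearby tail starts at a double point of $\tilde\psi$, with state $\tilde v_*$, then its final state differs from the given one by $O(|\tilde v_*-v_*|+\|\tilde\psi-\psi\|_{C^3})$. The norm may be taken on any fixed neighborhood of the tail.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:double}. For $n=2$ this is the familiar distinction at an umbilic point between nodal directions ($\frac12<\rho<1$) and saddle directions; see \cite{SS}.

The next statement is not used later. It shows that the regularity required at resonant points in Definition~\ref{def:solution} is automatic at a nondegenerate double point. Its proof is in Appendix~\ref{app:auto}.

\begin{proposition}\label{prop:auto}
Let $\psi$ be smooth. Let $v$ be continuous on $[a,b]$ and a nonresonant fan on $[a',b]$ for every $a'\in(a,b)$. Suppose $(v(a),a)$ is a double point at which the binary cubic form $D^3L|_{\ker M}$ has nonzero discriminant. Then $v$ is a fan on $[a,b]$.
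\end{proposition}

\subsection{Steering a fan}

We first record an estimate. On a compact interval let $M(\xi)$ be $C^1$, symmetric, and of constant rank, and let $B(\xi)$ be continuous and positive definite on $\ker M(\xi)$. Then every $C^1$ solution of $Md'+Bd=f$ satisfies
\begin{equation}\label{eq:constant-rank}
\sup|d|\le C\bigl(|d(\xi_0)|+\sup|f|\bigr)
\end{equation}
for any $\xi_0$ in the interval, with $C$ stable under uniformly small changes of $B$. Indeed, projecting the equation onto $\ker M$ gives $|d|\le C(|Md|+|f|)$, and Gronwall's inequality applies to $(Md)'=(M'-B)d+f$.

Let $J$ be a compact nonresonant interval in a fan of a Riemann solution, with $\psi$ smooth. Let $\Sigma$ be a hypersurface transverse to the fan at one end of the arc $v(J)$. For the potential $\psi+\varepsilon g$, follow the integral curve through the other end until it meets $\Sigma$. Let $\cL g\in T\Sigma$ be the derivative of the meeting point at $\varepsilon=0$.

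\begin{lemma}[Steering]\label{lem:steer}
Every vector in $T\Sigma$ equals $\cL g$ for some $g\in C_c^\infty(V)$ such that $v(\xi\pm)\notin\supp g$ for all $\xi$ outside the interior of $J$.
\end{lemma}

\begin{proof}
Suppose the fans pass through one state at two different speeds. The two tangents are then eigenvectors for different eigenvalues, hence independent. Such pairs of speeds are therefore isolated, and there are countably many. So we can choose an interior speed of $J$, with $\dot\xi>0$, whose state occurs at no other speed in the solution. It suffices to work on a short interval $J'$ around it, because the flow between transversals is a local diffeomorphism.

On $J'$ the nearby integral curves can be parameterized by their speed, and they solve $(\nabla L)'+\nabla\varphi=0$. Their first variations solve
\begin{equation}\label{eq:variation}
(Md+\nabla g(v))'+Pd=0 .
\end{equation}
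For $g=0$ this reads $Md'+D^3L[v',d,\cdot]=0$. By \eqref{eq:tangent} and \eqref{eq:constant-rank}, a solution of \eqref{eq:variation} is determined by its value at one point.

Let $d_1$ be any variation of the integral curve with $g=0$. Choose a smooth $w$ on $J'$ that equals $Md_1$ near the end facing $\Sigma$ and vanishes near the other end. By adding a compactly supported multiple of $v'$, arrange that $\int w\cdot v'=0$. Put $d=-P^{-1}w'$ and $\beta=w-Md$. Then $d=d_1$ near one end and $d=0$ near the other. Moreover $\beta$ has compact support and $\int\beta\cdot v'=0$.

Take tubular coordinates $(\xi,y)$ around $v(J')$ and a cutoff $\chi$ of small support, equal to $1$ near $0$. The function
\[
g=\chi(y)\Bigl(\int^\xi\beta\cdot v'+\sum_iy_i\,\beta(\xi)\cdot\partial_{y_i}|_{y=0}\Bigr)
\]
has compact support and satisfies $\nabla g(v(\xi))=\beta(\xi)$. So $d$ solves \eqref{eq:variation} for this $g$. As $d_1$ was arbitrary, the lemma follows.
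\end{proof}

\section{Transversality and the Riemann Problem}\label{sec:trans}

\subsection{Preliminaries on negligible sets}

Give $C^\infty(V)$ its usual Fr\'echet topology. The spaces $\cP_j$ of polynomials of degree at most $j$ have dense union. We use two facts from \cite{HSY}. A Borel set that meets every translate of some finite-dimensional subspace in a Lebesgue null set is \emph{shy}, and a countable union of shy sets is shy. The complement of a shy set is called \emph{prevalent}.

\begin{definition}
A subset of $\R^{2n}\times C^\infty(V)$ is \emph{negligible} if it is covered by countably many closed sets $A$ with the following property: for some $j=j(A)$, the set $A$ has measure zero in every slice $\R^{2n}\times(\psi+\cP_j)$.
\end{definition}

\begin{lemma}\label{lem:negligible}
If $A$ is negligible, then for $\psi$ in a residual and prevalent set the section $A_\psi\subset\R^{2n}$ is null and meager.
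\end{lemma}

\begin{proof}
We may assume that $A$ is one of the closed sets in the definition and is bounded in the first factor. Then the measure $|A_\psi|$ is upper semicontinuous in $\psi$, so $\{\psi:|A_\psi|>0\}$ is an $F_\sigma$ set. By Fubini's theorem it is null in each translate of $\cP_j$. It is therefore shy and has empty interior, hence is meager. Finally, a closed null set is nowhere dense.
\end{proof}

Let $\cZ$ be a separable metrizable space and $\pi=(X,\psi):\cZ\to\R^\nu\times C^\infty(V)$ a continuous map. A \emph{tangent vector} at $\zeta\in\cZ$ is a limit of quotients $(\pi(\zeta_j)-\pi(\zeta))/h_j$ with $\zeta_j\to\zeta$ and $h_j\downarrow0$. The next lemma adapts the classical rectifiability argument for sets with restricted tangent cones; see \cite[Chapter IX]{Saks}.

\begin{lemma}[Tangent cone criterion]\label{lem:cone}
Suppose that for each $\zeta$ there is a finite-dimensional subspace $K\subset\R^\nu\times C^\infty(V)$ that contains no nonzero tangent vector at $\zeta$ and satisfies $\nu-\dim K<2n$. Then for every linear map $\Lambda:\R^\nu\to\R^{2n}$, the set $\{(\Lambda X(\zeta),\psi(\zeta)):\zeta\in\cZ\}$ is negligible.
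\end{lemma}

\begin{proof}
The tangent vectors at $\zeta$ form a closed cone. So the hypothesis survives a small change of a basis of $K$, and we may take a basis made of rational vectors and rational polynomials. Let $S$ be the unit sphere of $K$ in this basis. Let $\Gamma_i$ be the open cone generated by the $1/i$-neighborhood of $S$.

There are $i$ and a neighborhood $O$ of $\zeta$, from a fixed countable base, such that
\[
\pi(\zeta')-\pi(\zeta)\notin\Gamma_i\qquad\text{for all }\zeta'\in O.
\]
Otherwise compactness of $S$ would produce a tangent vector in $S$. There are countably many triples $(K,i,O)$. Fix one, and let $E$ be the closure of the image under $\pi$ of all $\zeta\in O$ for which it works. Differences of points of $E$ avoid $\Gamma_i$.

Choose $j$ with $K\subset\R^\nu\times\cP_j$. In each slice $\R^\nu\times(\psi+\cP_j)$, the set $E$ is a Lipschitz graph over a subset of a complement of $K$. Its Hausdorff dimension there is less than $2n+\dim\cP_j$, so its image under $\Lambda\times\mathrm{id}$ is null. The images of $E\cap\{|X|\le R\}$, $R\in\mathbb N$, are closed, which completes the proof.
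\end{proof}

\subsection{Marked solutions}

Call a class of Riemann solutions negligible if the corresponding triples $(v_l,v_r,\psi)$ form a negligible set.

\begin{lemma}\label{lem:interval}
The solutions with an interval of resonant speeds are negligible.
\end{lemma}

\begin{proof}
The function $m$ is upper semicontinuous, so it is constant on a subinterval $[c_0,c_1]$ with rational endpoints. There $\iota$ is constant too, and $v$ is injective because $\xi=\lambda_{\iota+1}(v)$. Fix $c_0,c_1,m$. Let $\cZ$ consist of a potential, such a fan, and a pair of data, and put $X=(v(c_0),v_l,v_r)\in\R^{3n}$. We construct $K$ of dimension $n+1$.

By \eqref{eq:kernel}, $D^3L[v',\cdot,\cdot]=P$ on $\ker M$. For a nearby fan, the difference $d=\tilde v-v$ at equal speeds solves $Md'+Bd=-D^2(\tilde\psi-\psi)(\tilde v)\tilde v'$, with $B$ as in \eqref{eq:difference}. Along a sequence that defines a tangent vector $(0,g)$, estimate \eqref{eq:constant-rank} therefore gives
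\begin{equation}\label{eq:interval}
\limsup_j\,\sup|d_j|/h_j\le C\sup|D^2g(v)v'|.
\end{equation}

Choose $n+1$ distinct states $v_i=v(s_i)$ on the fan. Since $m\ge2$, there are vectors $\theta_i$ and $f_i\in\ker M(v_i,s_i)$ with $\theta_i\cdot v'(s_i)=0$ and $\theta_i\cdot f_i=1$. With a cutoff $\chi$ equal to $1$ near $0$, put
\[
g_i(v)=\tfrac12\chi\bigl((v-v_i)/\varepsilon\bigr)\bigl(\theta_i\cdot(v-v_i)\bigr)^2 .
\]
On the part of the fan in $\supp g_i$ we have $\theta_i\cdot(v-v_i)=o(\varepsilon)$ and $\theta_i\cdot v'=o(1)$. Hence $\sup|D^2g_i(v)v'|\to0$ as $\varepsilon\to0$.

Suppose $(0,\sum a_ig_i)$ is tangent. The kernel at the speed $s_i$ keeps its dimension, so the identity behind \eqref{eq:kernel} gives $|a_i|\le C\limsup_j|d_j(s_i)|/h_j$, with $C$ independent of $\varepsilon$. For small $\varepsilon$, \eqref{eq:interval} forces all $a_i=0$. Apply Lemma~\ref{lem:cone}.
\end{proof}

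The remaining solutions may still have infinitely many resonant speeds. We enclose these in finitely many intervals on which Lemma~\ref{lem:funnel} applies.

A \emph{marking} is a choice of breakpoints, each a shock speed, an edge between a fan and a constant sector, or a resonant speed, such that every fan interval $[a,b]$ contains a nonresonant \emph{core} $[a',b']$, $a'<b'$, of the following kind. If the initial point is nonresonant then $a'=a$. Otherwise $a'-a$ is at most the number $\delta$ of Lemma~\ref{lem:funnel}. The same holds at the final end. The family of a fan interval is that of its core. Nodes, patterns, and the numbers \eqref{eq:q} are defined as before. The canonical breakpoints, when they exist, form a marking.

\begin{lemma}\label{lem:marking}
A solution with no interval of resonant speeds has a marking. Any one resonant speed can be required to be a breakpoint.
\end{lemma}

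\begin{proof}
Start from the breakpoints in Definition~\ref{def:solution}, delete those that are not of the three listed kinds, and add the prescribed speed. In a fan interval $[a,b]$ the resonant speeds form a compact nowhere dense set. Around each of them take a centered open interval so short that Lemma~\ref{lem:funnel} applies on each side of the center within $[a,b]$. Require also that it contain $a$ or $b$ only if centered there. Add the centers of a minimal finite subcover to the breakpoints.

By minimality, the endpoints of these intervals are ordered like their centers. So the resonant speeds between two consecutive breakpoints are covered by the intervals centered at those two; a nonresonant end has no interval. If the two intervals overlap, take a core inside the overlap. Otherwise the uncovered part is closed and nonresonant, and a slight enlargement of it is a core.
\end{proof}

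\subsection{The dimension count}

The unknowns of a marked solution are its states and its $N$ breakpoints. We expect $n$ conditions from each shock, $n-1-q^--q^+$ from each fan, and $\binom{m+1}2$ from each node. The number of states exceeds the number of waves by one. The expected number of parameters, including the data, is therefore
\begin{equation}\label{eq:D}
\cD=n+N+\sum_{\text{fans}}(1+q^-+q^+)-\sum_{\text{nodes}}\binom{m+1}2 .
\end{equation}
At a breakpoint, let $(\iota_\pm,m_\pm)$ refer to the right and left nodes. Let $\epsilon_\pm=1$ if there is a fan on that side, and $\epsilon_\pm=0$ otherwise.

\begin{proposition}\label{prop:count}
Every marked solution has $\cD\le2n$. Equality holds if and only if
\begin{enumerate}[label=\textup{(R\arabic*)},leftmargin=*]
\item no eigenvalue of a constant state lies in the open interval on which that state is taken;
\item every shock has $m_\pm=\epsilon_\pm$ and $\iota_++m_+=\iota_-+1$;
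\item $m=1$ where a fan meets a constant sector continuously, and $m=2$ where two fans meet continuously.
\end{enumerate}
\end{proposition}

\begin{proof}
Define $i(\xi)=\iota(u(\xi),\xi)$ on constant sectors and $i(\xi)=k-1$ on a fan interval of family $k$. This function runs from $0$ to $n$ and is nondecreasing between breakpoints. So the sum of its jumps at the breakpoints is at most $n$, with equality exactly when (R1) holds. By \eqref{eq:q},
\[
i(\xi_j-)+\epsilon_-(1+q^+)=\iota_-+\epsilon_-m_-,\qquad
i(\xi_j+)-\epsilon_+q^-=\iota_++(1-\epsilon_+)m_+,
\]
where $q^+$ belongs to the arriving fan and $q^-$ to the departing one. Hence $\cD-2n\le\sum_je_j$, with
\[
e_j=(1+\iota_--\iota_+-m_+)+\epsilon_-m_-+\epsilon_+m_+-\sum_{\text{nodes at }\xi_j}\binom{m+1}2 .
\]
At a shock, \eqref{eq:lax} gives $\iota_-+1\le k\le\iota_++m_+$. Also $m_\pm\ge\epsilon_\pm$, and $\epsilon_\pm m_\pm\le\binom{m_\pm+1}2$ with equality only for $m_\pm=\epsilon_\pm$. So $e_j\le0$, with equality exactly under (R2).

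At a continuous breakpoint with one fan, $m\ge1$ and $e_j=1-\binom{m+1}2$. With two fans, $m\ge2$ and $e_j=-(m-2)(m+1)/2$. In both cases $e_j\le0$, with equality exactly under (R3).
\end{proof}

\begin{definition}[Regular solutions]\label{def:regular}
A Riemann solution is \emph{regular} if it has finitely many resonant speeds, its canonical breakpoints satisfy (R1)--(R3), and
\begin{enumerate}[label=(R\arabic*),start=4,leftmargin=*]
\item $\dot\xi>0$ throughout every fan;
\item $\rho>\frac12$ and $\rho\ne1$ at every resonant end of a fan.
\end{enumerate}
For a solution with strictly hyperbolic states, (R5) is vacuous and the definition needs no entropy.
\end{definition}

\section{Main Theorems}\label{sec:main}

\subsection{The objective map}

Fix a regular solution. Its shocks and fans join a chain of states from $v_l$ to $v_r$. Let $X$ consist of these states, the breakpoints, and the parameter $\gamma$ of Lemma~\ref{lem:double}(a) at each resonant end with $q^\pm=1$. The \emph{objective map} $\cJ(X,\psi)$ has the following components.
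\begin{itemize}[leftmargin=*]
\item For each shock, the $n$ Rankine--Hugoniot expressions.
\item For each node with $m=1$, the function $\lambda_k(v)-\xi$. For each node with $m=2$, the three functions of Lemma~\ref{lem:double}(a).
\item For each fan, $n-1$ matching expressions. Fix a transverse hyperplane at an interior point outside the tails. Follow the integral curve to it forward from the initial state and backward from the final state, and subtract the two meeting points. At a resonant end, start from $T(z_*,\gamma,\psi)$ instead.
\end{itemize}
Let $\Omega\Subset V$ be an open neighborhood of the states of the solution. The map $(v,\psi)\mapsto D^2\psi(v)$ is $C^1$ on $\Omega\times C^3(\overline\Omega)$. So simple eigenvalues, their unit eigenvectors, and the flows of these are $C^1$ in $(v,\psi)$. With Lemma~\ref{lem:double}(a), this shows that $\cJ$ is $C^1$ near the given point.

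Near that point, zeros of $\cJ$ correspond homeomorphically to nearby solutions with the same pattern. Such a solution gives a zero by Lemma~\ref{lem:double}(a). Conversely, at a nearby zero the breakpoints remain ordered. The integral curves and tails form fans, since $\dot\xi>0$ persists, and no new resonant speed appears. The node equations and continuity preserve $(\iota,m)$ at each node. Hence they preserve the Lax inequalities, which are equivalent to $\iota_-+1\le\iota_++m_+$.

By \eqref{eq:D} and Proposition~\ref{prop:count}, $X$ has $2n$ more components than $\cJ$. Write $X=(v_l,v_r,Y)$. The \emph{transversality condition} at a zero is that the square matrix $D_Y\cJ$ be invertible.

If the states of the solution are strictly hyperbolic, no tails occur. The same construction then works in the variable $u$ for arbitrary $C^2$ fluxes.

\subsection{Main results}

\begin{definition}[Structural stability]
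Consider a Riemann solution with finitely many resonant speeds. Measure fluxes in the $C^2$ norm on an arbitrary compact neighborhood of its states. The solution is \emph{structurally stable} if it has a neighborhood in which, for all $(\tilde u_l,\tilde u_r,\tilde F)$ near $(u_l,u_r,F)$, there is exactly one Riemann solution with the same pattern, and if this solution is a continuous function of $(\tilde u_l,\tilde u_r,\tilde F)$ whose nodes are $C^1$. It is \emph{$\eta$-structurally stable} if the same holds with $\tilde F$ restricted to fluxes with entropy $\eta$.
\end{definition}

The restriction is natural at a resonant point, where a general perturbation can make the speeds complex.

\begin{theorem}[Structural stability]\label{thm:stability}
Under Assumption~\ref{ass:entropy}, a regular solution that satisfies the transversality condition is $\eta$-structurally stable. If its states are strictly hyperbolic, it is structurally stable, and no entropy is needed.
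\end{theorem}

\begin{proof}
Apply the implicit function theorem in Banach spaces to $\cJ$, and use the correspondence between zeros and solutions.
\end{proof}

\begin{theorem}[Genericity]\label{thm:genericity}
For $(v_l,v_r,\psi)$ outside a negligible set, every Riemann solution is regular, satisfies the transversality condition, and has nonzero entropy production at each shock.
\end{theorem}

These two theorems and Lemma~\ref{lem:negligible} give the main result.

\begin{theorem}[Generic structural stability]\label{thm:main}
Let $U\subset\R^n$ be open and convex, and let $\eta\in C^\infty(U)$ have positive definite Hessian. There is a residual and prevalent set of potentials $\psi\in C^\infty(V)$ for which the flux $F=\nabla\psi\circ\nabla\eta$ has the following property. For all $(u_l,u_r)$ outside a meager null subset of $U^2$, every Riemann solution is regular and $\eta$-structurally stable. If the solution satisfies the entropy inequality, so do the nearby perturbed solutions.
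\end{theorem}

\begin{theorem}[A fixed flux]\label{thm:fixed}
Let $U$ be open and $F\in C^2(U;\R^n)$. For almost every $(u_l,u_r)\in U^2$, the following holds for every regular solution whose shocks satisfy
\begin{equation}\label{eq:rank}
\rank\,[\,DF(u_\pm)-sI\mid u_+-u_-\,]=n .
\end{equation}
\begin{enumerate}[(i),leftmargin=*]
\item If its states are strictly hyperbolic, it is structurally stable.
\item If Assumption~\ref{ass:entropy} holds and it has at most one resonant speed, it is $\eta$-structurally stable.
\end{enumerate}
\end{theorem}

\begin{remark}[Recovery of the strictly hyperbolic theorem]
The solutions in \cite{TB} have $n$ separated waves, each a genuinely nonlinear fan or a shock with strict Lax inequalities. They are regular, and \eqref{eq:rank} holds because $DF(u_\pm)-sI$ is invertible. So Theorem~\ref{thm:fixed}(i) contains \cite[Theorem 4.5]{TB}.
\end{remark}

\begin{remark}[The flux must be generic in Theorem~\ref{thm:main}]
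Take two uncoupled Burgers equations, with $\eta=|u|^2/2$. For $u_l$ near $(-1,-1)$ and $u_r$ near $(1,1)$, the solution contains the resonant fan $u=(\xi,\xi)$. By Lemma~\ref{lem:interval}, no such fan survives a generic perturbation.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:genericity}}

\noindent\textbf{Step 1. List the defects.}
By Lemma~\ref{lem:interval} we may discard the solutions with an interval of resonant speeds. If a solution has finitely many resonant speeds, give it the canonical marking. Otherwise use Lemma~\ref{lem:marking} to mark it with an accumulation point of resonant speeds as a breakpoint.

Cut each fan interval into two \emph{half-fans} at a rational speed $c$ interior to its core. If there are $S$ shocks and $\Phi$ fan intervals, the shocks and half-fans join a chain of $S+2\Phi+1$ states. Consider the following defects.
\begin{enumerate}[(a),leftmargin=*]
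\item $\cD<2n$, or two states of the chain coincide.
\item Some shock has zero entropy production.
\item Some fan has an end at a double point with $\rho\in\{\frac12,1\}$.
\item The marking is canonical, and some fan has an end at a double point with $\rho<\frac12$.
\item The marking is canonical, and $\dot\xi=0$ somewhere on a fan.
\end{enumerate}
At an accumulation point of resonant speeds, either $m\ge3$, which gives (a), or $m=2$ and $\rho=1$, which gives (c). So a solution with no defect is regular and has distinct states. We first show that solutions with a defect are negligible.

Fix the pattern, the speeds $c$, the coincidences among the states, and the kind and place of a defect (in case (c), also the value of $\rho$). There are countably many choices. Let $\cZ$ be the space of pairs formed by a smooth potential and such a marked solution. Let $X\in\R^\nu$ list the distinct states and the $N$ breakpoints. If the coincidences reduce the number of states by $\sigma$, then
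\[
\nu=n(S+2\Phi+1-\sigma)+N .
\]

\medskip\noindent\textbf{Step 2. Construct the subspace $K$.}
Fix a point of $\cZ$. Form the graph whose vertices are the distinct states and whose edges are the shocks. It arises from a subgraph of a path by $\sigma$ identifications of vertices. So a spanning forest omits $\beta\le\sigma$ edges. Let $K$ be the sum of the following spaces.
\begin{itemize}[leftmargin=*]
\item $K_1$ consists of functions $g$ that are affine near each state. It is chosen so that taking the jumps of $\nabla g$ along the forest edges is an isomorphism onto $\R^{n(S-\beta)}$.
\item $K_2$ is spanned by the coordinate directions of the speeds of the $\beta$ omitted shocks.
\item $K_3$ consists of functions with zero $1$-jet at each state. It is chosen so that taking the forms $D^2g|_{\ker M}$, at all nodes and cut points, is an isomorphism. This is possible even when several of these points share a state, because their kernels are then eigenspaces for different speeds and so are independent. Its dimension is $\sum_{\text{nodes}}\binom{m+1}2+\Phi$.
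\item $K_4$ has one summand for each half-fan, made of functions from Lemma~\ref{lem:steer}. For the half-fan $[a,c]$ take $J=[a',c]$, with $\Sigma$ at $v(a')$. If the initial point is resonant, take $\Sigma=\{\lambda_k=a'\}$ and let $\Pi$ come from Lemma~\ref{lem:funnel} with $\ell=a'-a$. Otherwise put $\Pi=0$. Choose the summand of dimension $n-1-q^-$ so that $\cL$ maps it injectively into $T\Sigma\cap\ker\Pi$. The half-fan $[c,b]$ is treated symmetrically.
\end{itemize}

Suppose a sum of elements of these spaces is a tangent vector, defined by a sequence with scales $h_j$. All states then move by $o(h_j)$. We show in turn that each component vanishes, which also shows that the sum is direct.

The Rankine--Hugoniot conditions on the forest edges force the $K_1$ component to vanish. On an omitted edge they then read $\dot s\,(u_+-u_-)=0$, so the $K_2$ component vanishes. Now $\dot M=D^2\dot\psi$ at every node and cut point. The multiplicities are fixed on $\cZ$, so \eqref{eq:kernel} forces the $K_3$ component to vanish.

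Consider finally a half-fan $[a,c]$. Near it, $\dot\psi$ equals the component $g$ in its own summand of $K_4$. The perturbed integral curve therefore meets $\Sigma$ at $v(a')+h_j\cL g+o(h_j)$. If $a'=a$, this curve also passes within $o(h_j)$ of $v(a)$, so $\cL g=0$. If $a'>a$, then $g$ vanishes near $v([a,a'])$. In Lemma~\ref{lem:funnel} we then have $h=o(h_j)$ and $d(\ell)=h_j\cL g+o(h_j)$. Since $\Pi\cL g=0$, \eqref{eq:funnel} again gives $\cL g=0$. In both cases $g=0$.

Thus $K$ contains no nonzero tangent vector. Adding the dimensions gives
\begin{equation}\label{eq:codim}
\nu-\dim K=\cD-n\sigma+(n-1)\beta\le\cD-\sigma\le2n .
\end{equation}

\medskip\noindent\textbf{Step 3. Gain one dimension from each defect.}
In case (a), \eqref{eq:codim} already gives $\nu-\dim K<2n$. In the other cases we enlarge $K$. The new directions do not affect the equations used for $K_1,K_2,K_3$. Except in case (d), we eliminate them after these three spaces and before $K_4$.

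\emph{Case (b).} Add a function equal to $1$ near the right state of the shock and to $0$ near the other states. It changes the entropy production at the rate $-1$, so its coefficient vanishes.

\emph{Case (c).} Add the tangent $e\in\R^n$ of the fan at that end to $X$, which raises $\nu$ by $n$. Add to $K$ the $n-2$ directions of $e$ in a complement of $\ker M$. Add also three functions with zero $2$-jet at all states, on which
\[
D^3g[e,e,e],\qquad D^3g[e,e,f],\qquad D^3g[e,f,f]
\]
are independent. Once the first three components vanish, $M$ and $P$ at the node change by $o(h_j)$, and so does $\ker M$. Hence $\dot e\in\ker M$, and so $\dot e=0$. We can then choose $f_j=f+o(h_j)$. Since $\rho$ is fixed on $\cZ$, differentiating \eqref{eq:rho} shows that the three displayed quantities vanish. Thus $\dim K$ has grown by $n+1$.

\emph{Case (d).} Here $q^\pm=1$ at that end. Let $J$ run from the end of a tail to the cut point, and use Lemma~\ref{lem:double}(b) in place of Lemma~\ref{lem:funnel}. It gives $\cL g=0$ with no condition on $\Pi\cL g$. So this summand of $K_4$ can have dimension $n-1$ instead of $n-2$.

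\emph{Case (e).} The point is nonresonant, and $(r_k\cdot\nabla)\lambda_k=0$ there, with $r_k$ the unit vector field in $\ker M(v,\lambda_k(v))$. Suppose first that it is an end of the fan. Add a function with zero $2$-jet at all states and with $D^3g[r_k,r_k,r_k]\ne0$ at this one. It changes $(r_k\cdot\nabla)\lambda_k$ at the rate $D^3g[r_k,r_k,r_k]/P[r_k,r_k]$, so its coefficient vanishes.

If the point is interior, cut the fan there instead of at a rational speed, choosing the core to contain it. Add its speed to $X$, which raises $\nu$ by one. Since $\lambda_k$ increases along the fan, $(r_k\cdot\nabla)^2\lambda_k=0$ there as well. Add the function just described, and a second one with zero $3$-jet at all states and $D^4g[r_k,r_k,r_k,r_k]\ne0$ at this one. The second function leaves $(r_k\cdot\nabla)\lambda_k$ unchanged and changes $(r_k\cdot\nabla)^2\lambda_k$ at a nonzero rate. So both coefficients vanish, and $\dim K$ has grown by two.

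In every case $\nu-\dim K<2n$. By Lemma~\ref{lem:cone}, the solutions with a defect are negligible.

\medskip\noindent\textbf{Step 4. Apply Sard's theorem.}
Take a regular solution with distinct states, and its objective map. Functions as in $K_1$ change the Rankine--Hugoniot components arbitrarily. Functions as in $K_3$ change the node components arbitrarily and leave the former unchanged. By Lemma~\ref{lem:steer}, functions supported away from the nodes and tails change the matching components arbitrarily and leave all others unchanged. So $D_\psi\cJ$ is onto. By density it is onto when restricted to some $\cP_j$, and this remains true on a closed neighborhood of $(X,\psi)$ that is bounded in $X$.

In each slice $\psi+\cP_j$, the zeros in this neighborhood lie on a $C^1$ manifold of dimension $2n+\dim\cP_j$. Its projection to $(v_l,v_r,\psi)$ is a $C^1$ map between spaces of equal dimension, and it is critical exactly where $D_Y\cJ$ is singular. By Sard's theorem the critical values are null in the slice. The zeros in the neighborhood at which $D_Y\cJ$ is singular form a closed set with closed projection, and this projection is therefore negligible. By separability, countably many such neighborhoods cover all regular solutions with distinct states. \qed

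\subsection{Proof of Theorem~\ref{thm:fixed}}

It suffices to show that $D_X\cJ$ is onto at each solution in question. Then, at the fixed flux, the nearby zeros form a $C^1$ manifold of dimension $2n$. Sard's theorem for its projection to the data, a countable cover, and Theorem~\ref{thm:stability} finish the proof.

If there is a resonant breakpoint, start from it. Its three equations have surjective derivative in its own state and speed, by Lemma~\ref{lem:double}(a). If there is none, start from $\xi=-\infty$. Now move to the right. To each breakpoint assign its node equations, its Rankine--Hugoniot equations, and the matching equations of the arriving fan, as far as these are present. Assign to it as unknowns its speed $s$, the final state $u_-$ of the arriving fan, and the right state $u_+$ of the shock. Earlier equations do not involve these unknowns. It is thus enough to check surjectivity for each group.

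If a fan arrives, its matching equations and its final node equation have invertible derivative in $u_-$, by (R4). Variations that preserve these equations have $\dot u_-\parallel r_k$. So, with or without an arriving fan, we may restrict to $(DF(u_-)-sI)\dot u_-=0$, with $\dot s$ free. If a fan leaves a constant sector continuously, its node equation is solved by varying $s$. At a shock, the remaining derivatives are
\[
(DF(u_+)-sI)\dot u_+-\dot s\,(u_+-u_-)\qquad\text{and, if }m_+=1,\qquad\nabla\lambda_k\cdot\dot u_+-\dot s .
\]
For $m_+=0$ this map is onto. For $m_+=1$ it is square. A vector in its kernel has $\dot s=0$ by \eqref{eq:rank}, hence $\dot u_+\parallel r_k$, and then $\dot u_+=0$ by (R4). The breakpoints to the left of a resonant one are treated by reflection. \qed

\section{Applications}\label{sec:appl}

\subsection{Stable solutions through an umbilic point}\label{ssec:cubic}

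Take $n=2$ and $\eta=|u|^2/2$, so that $v=u$, and let
\[
\psi(u)=\tfrac16(u_1^3+u_2^3)+\tfrac\rho2\,u_1u_2^2 .
\]
On the axis $u_2=0$ we have $DF=\diag(u_1,\rho u_1)$. The fan $u=(\xi,0)$, $|\xi|\le1$, passes through a double point at the origin with crossing rate $\rho$.

Let $\frac12<\rho<1$ and take the data $(-1,0)$ and $(1,0)$. The solution is a $1$-fan joined to a $2$-fan with no constant sector between them, and it is regular. In the kernel of $D_Y\cJ$, the node equations fix the double point and the outer speeds. The matching equations then fix the two parameters $\gamma$, since each moves the end of its tail transversally to the axis. So the transversality condition holds.

Let $\rho>1$. Now a $2$-fan is followed by a $1$-fan, which is a transitional rarefaction in the sense of \cite{IMP}. At $(\mp1,0)$ the other field is genuinely nonlinear, because $\partial_2^3\psi=1$. Attach a weak $1$-fan ending at $(-1,0)$ with speed $-\rho$, and a weak $2$-fan leaving $(1,0)$ with speed $\rho$. This gives a regular solution with four fans. In the kernel of $D_Y\cJ$ the double point and the tails are fixed. Each of the states $(\mp1,0)$ must then move along both eigenlines, so it is fixed, and so are the speeds. The transversality condition holds again.

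By Theorem~\ref{thm:stability}, both patterns occur for open sets of potentials and data.

\subsection{Failure without an entropy}

The next example rests on a nodal singularity of the rarefaction curves at the boundary of an elliptic region. Such singularities and the fans through them are studied in \cite{Pal,MM}. We give an explicit instance, with a proof that it is robust, to show that Assumption~\ref{ass:entropy} cannot be dropped from Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:counter}
Let $F_0(u)=\bigl(u_2-3u_1^2,\ 3u_1u_2-\tfrac{55}6u_1^3\bigr)$. Let $F$ be sufficiently close to $F_0$ in $C^3(\{|u|\le100\})$, let $u_l$ be close to $(1,\frac52)$, and let $u_r$ be close to $(-1,\frac52)$. Then \eqref{eq:system} has a continuous two-parameter family of distinct Lipschitz Riemann solutions with the same pattern. Their states are strictly hyperbolic except at one speed. None of them is structurally stable.
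\end{theorem}

\begin{proof}
Let $p(u,\xi)=\det(DF(u)-\xi I)$. For $F_0$,
\[
p=\xi^2+3u_1\xi+\tfrac{19}2u_1^2-3u_2 .
\]
So for nearby $F$, the surface $p=0$ is a $C^2$ graph over the square $|u_1|,|\xi|\le3$. On it, $r=(1,(\xi-\partial_1F_1)/\partial_2F_1)$ is an eigenvector with eigenvalue $\xi$. The vector field
\[
\dot u=p_\xi\,r,\qquad \dot\xi=-\nabla_up\cdot r
\]
is tangent to the surface. For $F_0$ it reads
\[
\dot u_1=3u_1+2\xi,\qquad\dot\xi=-u_1 ,
\]
a node with eigenvalues $1$ and $2$. For nearby $F$ the field is $C^1$-close to this one and has a zero $(u_*,\xi_*)$ near the origin.

Put $w=u_1-u_{*1}$ and $\theta=(\xi-\xi_*)/w$. In the double cone $|\theta+1|\le\frac14$ we have, up to errors that are uniformly small with $\|F-F_0\|_{C^3}$,
\[
\dot w/w=3+2\theta\in[\tfrac12,\tfrac32],\qquad \dot\xi/w=-1,\qquad\dot\theta=-(2\theta+1)(\theta+1).
\]
The last expression equals $\frac18$ at $\theta=-\frac34$ and $-\frac38$ at $\theta=-\frac54$. Hence backward orbits starting in the cone with $|w|\le2$ stay in it and converge to the zero, with $\xi$ strictly monotone.

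As $w\to0$, the equation for $\theta$ tends to the quadratic equation given by the linearization at the zero. That equation has exactly one equilibrium in $[-\frac54,-\frac34]$, which attracts in backward time. So $\theta$ converges, locally uniformly in the initial point, and $du/d\xi$ has a nonzero limit. Each backward orbit is therefore a fan, and it depends continuously in $C^1$ on its initial point.

If $\mu$ is the other eigenvalue, then $\xi-\mu=p_\xi=\dot w$ has the sign of $w$. The orbits with $w>0$ are thus $2$-fans arriving at $u_*$, and those with $w<0$ are $1$-fans leaving it. For $F_0$ the speeds at $(1,\frac52)$ are $-2,-1$, and those at $(-1,\frac52)$ are $1,2$. It follows that every state near $(1,\frac52)$ is joined to $u_*$ by a $2$-fan starting at a speed near $-1$. Likewise $u_*$ is joined to every state near $(-1,\frac52)$ by a $1$-fan ending at a speed near $1$.

At $(u_1,\xi)=\pm(1,-2)$ both $\dot u_1$ and $\dot\xi$ are nonzero. So weak $1$-fans of every small strength leave $u_l$, with speeds near $-2$, and weak $2$-fans of every small strength arrive at $u_r$, with speeds near $2$. Any two such fans can be joined through $u_*$ as above. The two strengths are the parameters. No member of the family is isolated, so none is structurally stable.
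\end{proof}

For $F_0$, one such fan is $u=(-\xi,\frac52\xi^2)$, along which the other speed is $2\xi$. It leaves the double point in the slower family, so $q^-=0$, and yet it lies in a funnel. This is what Lemma~\ref{lem:funnel} rules out when there is an entropy.

\section{Conclusion and Future Work}\label{sec:concl}

For a generic system with a strictly convex entropy, structural stability holds for almost all data without strict hyperbolicity, genuine nonlinearity, or any hypothesis on the Hugoniot loci. The only resonances that remain are junctions of two fans at a double point, with crossing rates in $(\frac12,1)\cup(1,\infty)$. Without an entropy the corresponding statement is false.

Some questions are not addressed here. As in \cite{TB}, the theorems concern all solutions of a given class and do not assert that one exists. The class excludes undercompressive shocks and solutions with infinitely many waves. We track the Lax and entropy inequalities under perturbation, but not finer criteria such as the existence of viscous profiles. Finally, fans are required to be $C^1$ in $\xi$ up to their resonant points. By Proposition~\ref{prop:auto} this is automatic when an integral curve ends at a nondegenerate double point. We do not know whether, for a generic flux, rougher fans at more degenerate points can occur for a set of data of positive measure.

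\appendix
\section{Proofs of auxiliary results}

\subsection{Proof of Lemma~\ref{lem:double}}\label{app:double}

Put the origin at the given double state, let $a$ be its speed, and normalize $P[f,f]=1$. In the coordinates $(x,y,z)$ we have $M=\diag(0,0,M_{zz})$ at this point, with $M_{zz}$ invertible.

\medskip\noindent\emph{Step 1 (Double points).}
The nearby double points are the zeros of the Schur complement of the $z$-block of $M$. This is a symmetric $2\times2$ matrix that is $C^1$ in $(v,\xi,\psi)$, and its differential at the base point is $\dot M|_{\ker M}$. By \eqref{eq:rho}, its derivatives in $x$, $y$, and $\xi$ are
\[
\begin{pmatrix}P[e,e]&0\\0&\rho\end{pmatrix},\qquad
\begin{pmatrix}0&\rho\\\rho&*\end{pmatrix},\qquad
-\begin{pmatrix}P[e,e]&0\\0&1\end{pmatrix}.
\]
They are independent for $\rho\ne0,1$. In case (a), the double point is therefore a $C^1$ function of $(z_*,\tilde\psi)$.

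\medskip\noindent\emph{Step 2 (Reduction to one equation).}
For small $v$ and $p$, solve the $x$- and $z$-components of $M(v,\xi)(1,p,\zeta)=0$ for $(\xi,\zeta)$ near $(a,0)$. This is possible because $P[e,e]\ne0$ and $M_{zz}$ is invertible. Write the solution as $\xi=\Xi(v,p)$, $\zeta=Z(v,p)$, and let $H(v,p)$ be the remaining $y$-component. These are smooth functions of $(v,p,D^2\psi(v))$, and we suppress their dependence on the potential.

At a nearby double state $v_*$ the kernel is a graph over the $(x,y)$-plane. Hence
\begin{equation}\label{eq:at-double}
H(v_*,p)=0,\qquad Z(v_*,p)=Z_0+Z_1p\qquad\text{for all small }p,
\end{equation}
and $Z_0=Z_1=0$ at the base point. Differentiating the defining equations and using \eqref{eq:rho}, we find at the base point
\[
\Xi_x(0,p)=1,\qquad H_x(0,p)=(\rho-1)p,\qquad H_y(0,0)=\rho .
\]

\medskip\noindent\emph{Step 3 (Existence and uniqueness).}
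Write a tail as $v(t)=v_*+\int_0^t(1,p,\zeta)$, with $(p,\zeta)\in C([0,\ell];\R^{n-1})$. For any $v_*$ near $0$, consider
\begin{equation}\label{eq:tail}
\frac{H(v(t),p(t))-H(v_*,p(t))}t=0,\qquad\zeta(t)-Z(v(t),p(t))=0 .
\end{equation}
The first expression equals $\int_0^1H_v(v(\sigma t),p(t))\dot v(\sigma t)\,d\sigma$. Let $\cC p(t)=t^{-1}\int_0^tp$. The derivative of the first expression in the direction $(\hat p,\hat\zeta)$ is
\[
\frac{H_p(v,p)-H_p(v_*,p)}t\,\hat p+H_y(v,p)\,\cC\hat p+H_z(v,p)\,\cC\hat\zeta ,
\]
and the quotient here has a similar integral form. So the left side of \eqref{eq:tail} and its derivative in $(p,\zeta)$ are jointly continuous in $(p,\zeta,v_*,\psi)$, with $\psi$ in $C^3$. At the given tail, this derivative differs by $o(1)$ in norm, as $\ell\to0$, from
\[
(\hat p,\hat\zeta)\mapsto\bigl((\rho-1)\hat p+\rho\,\cC\hat p+H_z(0,0)\,\cC\hat\zeta,\ \hat\zeta\bigr).
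\]
Put $\kappa=\rho/(1-\rho)$ and $y=\int_0^t\hat p$. The equation $(\rho-1)\hat p+\rho\,\cC\hat p=(\rho-1)g$ becomes $t\dot y-\kappa y=tg$. Its $C^1$ solutions with $y(0)=0$ are
\[
y=t^\kappa\int_0^ts^{-\kappa}g(s)\,ds\quad(\kappa<1),\qquad
y=\gamma\ell(t/\ell)^\kappa-t^\kappa\int_t^\ell s^{-\kappa}g(s)\,ds\quad(\kappa>1).
\]
Now $\kappa>1$ exactly when $\frac12<\rho<1$. In that case we add the equation $\cC p(\ell)=\gamma$ to \eqref{eq:tail}. In all cases the limiting operator is then invertible, with a bound independent of $\ell$. For small $\ell$, the implicit function theorem gives a locally unique solution that depends continuously on $(v_*,\gamma,\tilde\psi)$.

Every nearby tail that starts at a double point solves \eqref{eq:tail}, by \eqref{eq:at-double}. Conversely, if $v_*$ is a double state, a solution of \eqref{eq:tail} satisfies $M(v,\Xi)\dot v=0$. By \eqref{eq:tangent} and the remark after it, $\Xi$ is $C^1$ in $t$, with derivative near $1$ and continuous in the parameters. So the solution is a fan. If it were resonant at some $t>0$, there would be $f_t\in\ker M(t)$ and $f_0\in\ker M(0)$, both near $f$. Then $f_t\cdot(M(t)-M(0))f_0/t$ would be both zero and close to $\rho-1$, which is impossible.

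If $\psi$ is smooth, the given $(p,\zeta)$ solves the perturbed equations \eqref{eq:tail} up to an error $O(|\tilde v_*-v_*|+\|\tilde\psi-\psi\|_{C^3})$. Only values near the tail enter. For $\rho<\frac12$ there is no parameter $\gamma$, so local invertibility proves (b).

\medskip\noindent\emph{Step 4 ($C^1$ dependence in case (a)).}
Take two tails with parameters $\omega=(z_*,\gamma,\psi)$ and $\tilde\omega$. Their difference is $d=(d_x,d_y,d_z)$, with $d_x$ constant. Put $w=d_z-Z_1d_y$, with $Z_1$ taken from the first tail. Subtract the equations $H=0$ and $\dot z=Z$, changing first $p$ and then $(v,\psi)$. By \eqref{eq:at-double}, $H_p$ and $Z_p-Z_1$ vanish at $v_*$, so along the first tail they carry a factor $t$. We obtain
\begin{align*}
a_1\,t\dot d_y+a_2d_y+a_3w&=A_1(d_x,\tilde\psi-\psi),\\
\dot w-a_4\,t\dot d_y-a_5d_y-a_6w&=A_2(d_x,\tilde\psi-\psi).
\end{align*}
The continuous coefficients $a_i(t)$ and the linear operators $A_i$, from $\R\times C^3$ to continuous functions, are bounded independently of $\ell$. They depend continuously in norm on $(\omega,\tilde\omega)$. Moreover $a_1$ is close to $\rho-1$ and $a_2$ is close to $\rho$.

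Consider functions on $(0,\ell]$ for which $y$ and $t\dot y$ are bounded and continuous. In the variable $\log t$ one sees that $t\partial_t-\kappa$ maps this space isomorphically onto the bounded continuous functions if $\kappa<0$. The same is true for $\kappa>0$ once $y(\ell)$ is prescribed. The bounds do not depend on $\ell$.

In case (a), either $\kappa<0$, or $\kappa>1$ and $d_y(\ell)=\tilde y_*-y_*+\ell(\tilde\gamma-\gamma)$ is prescribed. Integrating the second equation from $w(0)$ produces a factor $\ell$. For small $\ell$ the linear system is therefore uniquely solvable by a Neumann series. Together with Step 1, this gives
\[
T(\tilde\omega)-T(\omega)=\mathcal S(\omega,\tilde\omega)(\tilde\omega-\omega),
\]
where the bounded linear operator $\mathcal S(\omega,\tilde\omega)$ is norm continuous in $(\omega,\tilde\omega)$. Hence $T$ is $C^1$. \qed

\subsection{Proof of Proposition~\ref{prop:auto}}\label{app:auto}

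Near $v(a)$ choose a smooth $P$-orthonormal frame $e_1,e_2$ for the sum of the two merging eigenspaces. Parameterize the curve so that $\dot v=r=e_1\cos\vartheta+e_2\sin\vartheta$. Then $r^\perp=-e_1\sin\vartheta+e_2\cos\vartheta$ is an eigenvector for the other speed $\mu$, and $\mu-\xi$ has a fixed sign. Differentiating $Mr=0$ and pairing with $r^\perp$ gives
\[
(\mu-\xi)\dot\vartheta=-G(\vartheta)+o(1)\qquad\text{as }\xi\downarrow a,
\]
where $G(\vartheta)=D^3L[r,r,r^\perp]$ is evaluated at the double point. The function $3G$ is the derivative of the cubic form along the unit circle. So $G$ is a nonzero trigonometric polynomial with $G(\vartheta+\pi)=-G(\vartheta)$.

Close to $a$, the angle $\vartheta$ can cross a given level with $G\neq0$, and its translates by $2\pi$, in one direction only. Both directions occur in each period. Hence $\vartheta$ is bounded and converges as $\xi\downarrow a$. The tangent converges, so the bounded curve has finite length, and $\dot\xi=D^3L[r,r,r]$ converges too. Thus $(v,\xi)$ is $C^1$ up to the endpoint. If $\dot\xi$ vanished there, \eqref{eq:tangent} would give $D^3L[r,r,\cdot]=0$ on $\ker M$, which is a repeated root of the cubic form. So $\dot\xi>0$ there. \qed

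\end{document}
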